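\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathbb M}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\BB}{\mathscr B}
\newcommand{\XX}{\mathscr X}
\newcommand{\QQ}{\mathscr Q}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title[Prescribed algebras of operators]{Banach spaces induced by almost disjoint families, with a prescribed algebra of operators}
\author{Claude}
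\date{Autonomous unpublished manuscript}

\begin{abstract}
Koszmider and Laustsen constructed an uncountable almost disjoint family $\A$ for which the algebra of operators on $C_0(K_\A)$, taken modulo the operators with separable range, is the scalar field. They asked which Banach algebras arise in this way. We prove in \textsf{ZFC} that a separable, unital, real Banach algebra arises if and only if it has a faithful bounded representation on $c_0$. For complex scalars, the algebra must in addition be a complexification. The corresponding criterion for all algebras of density at most $\cc$ holds if and only if the continuum hypothesis does.

As applications, we obtain in \textsf{ZFC} a space $C(K)$ which is isomorphic to its cube but not to its square, and a space $C(K)$ whose algebra of operators admits a discontinuous homomorphism. In both cases $K$ is separable and scattered.
\end{abstract}

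\maketitle

\section{Introduction}
\noindent
Let $\A$ be an \emph{almost disjoint family} on a countably infinite set $\Omega$, that is, a collection of infinite subsets of $\Omega$ with finite pairwise intersections. We write $\X_\A$ for the closed linear span in $\ell_\infty(\Omega)$ of $c_0(\Omega)$ and the functions $1_A$, $A\in\A$. These spaces go back to Johnson and Lindenstrauss~\cite{JL}. The space $\X_\A$ is isometric to $C_0(K_\A)$, where $K_\A$ is the $\Psi$-space of $\A$, and isomorphic to $C(\alpha K_\A)$, where $\alpha K_\A$ is the one-point compactification.

\begin{definition}
Let $\XX(\X_\A)$ be the closed ideal of $\BB(\X_\A)$ formed by the operators with separable range (equivalently, by those which factor through $c_0$), and put
\[ \QQ(\A)=\BB(\X_\A)/\XX(\X_\A). \]
A unital Banach algebra is \emph{realizable} if it is isomorphic, as a Banach algebra, to $\QQ(\A)$ for some uncountable almost disjoint family $\A$.
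\end{definition}

Koszmider~\cite{K05} showed that the scalar field is realizable under the continuum hypothesis (\textsf{CH}) or Martin's axiom. The main theorem of Koszmider and Laustsen~\cite{KL} is that this holds in \textsf{ZFC}. They deduced that the full matrix algebras are realizable, and asked in \cite[Subsection~6.4]{KL} for a description of all realizable algebras. We give one in the separable case.

By a \emph{representation} of a unital Banach algebra $\fA$ we mean a bounded unital homomorphism $\pi\colon\fA\to\BB(c_0)$. It is \emph{faithful} if it is injective; its range need not be closed. A \emph{conjugation} of a complex Banach algebra is a continuous, conjugate-linear, multiplicative map of the algebra to itself whose square is the identity.

\begin{theorem}\label{main}
A separable, unital, real Banach algebra is realizable if and only if it has a faithful representation on $c_0$. A separable, unital, complex Banach algebra is realizable if and only if it has a faithful representation on $c_0$ and a conjugation.
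\end{theorem}

The theorem of \cite{KL} is the one-dimensional case. Our second result deals with arbitrary densities.

\begin{theorem}\label{main2}
Every realizable algebra $\fA$ satisfies the following conditions:
\begin{enumerate}
\item[(R1)] the density of $\fA$ is at most $\cc$;
\item[(R2)] every closed, separable, unital subalgebra of $\fA$ has a faithful representation on $c_0$;
\item[(R3)] if the scalars are complex, then $\fA$ has a conjugation.
\end{enumerate}
The statement that every unital Banach algebra satisfying \textup{(R1)--(R3)} is realizable is equivalent to \textsf{CH}. Under $\mathsf{MA}(\aleph_1)$ it fails for an algebra of density $\aleph_1$.
\end{theorem}

Thus the question of \cite{KL} has a complete answer under \textsf{CH}, while in \textsf{ZFC} the separability in Theorem~\ref{main} cannot be relaxed even to density $\aleph_1$. The following consequences all hold in \textsf{ZFC}.
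\begin{enumerate}
\item[(i)] $C(L)$ is realizable for every compact metric space $L$. A separable unital $C^*$-algebra is realizable exactly when it is subhomogeneous and has a conjugation. The algebra $\BB(c_0)$ is realizable, whereas $\BB(\ell_p)$, $1\le p<\infty$, and $\BB(C[0,1])$ are not. This covers all the special cases proposed in \cite{KL}.
\item[(ii)] Some $\BB(C(\alpha K_\A))$ admits a discontinuous homomorphism into the $2\times2$ matrices. This answers a second question of \cite{KL}.
\item[(iii)] Some $C(\alpha K_\A)$ is isomorphic to its cube but not to its square. The existence of such a $C(K)$-space was left open by Koszmider in~\cite{K12}.
\end{enumerate}
Our families are not maximal, and we do not settle the question in \cite{KL} about maximal families.

The set-theoretic frame of the proof is due to Mr\'owka~\cite{Mr}, in the form developed for operators in \cite{KL}: unwanted matrices are eliminated one at a time, and a perfect set theorem provides room for doing so. The new problem is to keep the elements of $\fA$ while eliminating everything else, including their limits in the operator norm of $\BB(c_0)$. We attach to a countable subset of $\fA$ generic block-diagonal matrices, which are neither linear nor multiplicative in the element of $\fA$. The almost disjoint family is then built from sets along which these matrices imitate a representation. The core of the proof is a finite-dimensional statement, Lemma~\ref{finite}, which shows that only elements of $\fA$ can act along all such sets.

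\subsection*{Organization.}
Section~\ref{outline} proves the two theorems subject to several auxiliary results. Those concerning operators on $\X_\A$, finite matrices and Borel sets are proved in Sections~\ref{operators}, \ref{matrices} and~\ref{borel}, respectively. Section~\ref{final} contains the consequences, related work and open questions.

\subsection*{Notation and terminology.}
We put $\N=\{1,2,\ldots\}$ and write $\K$ for the scalar field. Operators are bounded and linear, and the identity of a unital Banach algebra has norm one. The unit vectors of $c_0$ and $\ell_1$ are $e_j$ and $e_i^*$, and $b_{ij}=\langle e_i^*,be_j\rangle$ for $b\in\BB(c_0)$. For a countable set $G$, $\M(G)$ is the set of $G\times G$ matrices $M$ with $\|M\|=\sup_g\sum_h|M(g,h)|<\infty$. They act on $\ell_\infty(G)$. We write $A\subseteq^*B$ if $A\setminus B$ is finite, and $X\sim Y$ if the Banach spaces $X$ and $Y$ are isomorphic.

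\section{Outline of the proofs of Theorems~\ref{main} and~\ref{main2}}\label{outline}

\subsection{The space $\X_\A$ and the necessary conditions}
For $A\in\A$ and $f\in\X_\A$, let $\delta_A(f)=\lim_{\omega\in A}f(\omega)$. We use the following standard facts freely; see \cite[Section~3]{KL}.

\begin{lemma}\label{basic}
Let $\A$ be an almost disjoint family on $\Omega$.
\begin{enumerate}
\item The map $f\mapsto(\delta_A(f))_{A\in\A}$ identifies $\X_\A/c_0(\Omega)$ with $c_0(\A)$, and $\X_\A^*=\ell_1(\Omega)\oplus_1\ell_1(\A)$.
\item A subset of $\X_\A$ is separable if and only if all but countably many $\delta_A$ vanish on it. It then lies in $\X_{\A_0}$ for a countable $\A_0\subseteq\A$, and $\X_{\A_0}\sim c_0$.
\item For each $T\in\BB(\X_\A)$ there is $M\in\M(\Omega)$, the \emph{reduced matrix} of $T$, such that $T=M$ on $c_0(\Omega)$ and $T1_A=M1_A$ for all but countably many $A\in\A$.
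\end{enumerate}
\end{lemma}

The negative halves of our theorems are contained in the next two propositions.

\begin{proposition}\label{necessary}
Every realizable algebra satisfies \textup{(R1)--(R3)}.
\end{proposition}

\begin{proposition}\label{counter}
For every uncountable cardinal $\kappa\le\cc$ there is a unital Banach algebra of density $\kappa$ which satisfies \textup{(R1)--(R3)}, and which is not realizable if $\kappa>\aleph_1$ or if $\mathsf{MA}(\aleph_1)$ holds.
\end{proposition}

It remains to show that (R1)--(R3) imply realizability if $\fA$ is separable or \textsf{CH} holds. It suffices to do so for real algebras. Indeed, a complex algebra with a conjugation is the complexification of its real subalgebra of fixed points. This subalgebra inherits (R1) and (R2), since complex $c_0$ is isomorphic to real $c_0$ as a real space. Moreover, the complex $\QQ(\A)$ is the complexification of the real one. \emph{The scalars are real in the rest of this section and in Sections~\ref{matrices} and~\ref{borel}.}

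\subsection{Labellings and tests}
A \emph{labelling} of a set $G$ is a map $\ell\colon G\to\N\cup\{*\}$. Its \emph{support} is $\ell^{-1}[\N]$, and it is \emph{full} if $\ell^{-1}(j)$ is infinite for every $j\in\N$. We define a contraction
\[ J_\ell\colon c_0\to\ell_\infty(G),\qquad J_\ell v=\sum_{j\in\N}v_j1_{\ell^{-1}(j)}. \]
If $\ell$ is a full labelling of $\Omega$, then $J_\ell$ is an isometry modulo $c_0(\Omega)$, so the subspace $Z_\ell=c_0(\Omega)+J_\ell[c_0]$ is closed. For operators $U,V\colon c_0\to\ell_\infty(\Omega)$, we write $U\equiv V$ if $U-V$ takes its values in $c_0(\Omega)$.

Suppose that $(\ell_\gamma)_{\gamma\in\Gamma}$ is an uncountable collection of full labellings of $\Omega$ with pairwise almost disjoint supports. Their fibres form an almost disjoint family
\[ \A=\{\ell_\gamma^{-1}(j):\gamma\in\Gamma,\ j\in\N\}. \]
Put $J_\gamma=J_{\ell_\gamma}$, and define $q_\gamma\colon\X_\A\to c_0$ by $q_\gamma f=(\delta_{\ell_\gamma^{-1}(j)}(f))_{j\in\N}$. Then $q_\gamma J_\gamma=\Id$ and $q_\eta J_\gamma=0$ for $\eta\ne\gamma$.

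\begin{lemma}[Reduction]\label{reduction}
In this situation, let $\fA$ be a unital Banach algebra. For $\gamma\in\Gamma$, let $\pi_\gamma$ be a faithful representation of a closed unital subalgebra $\fA_\gamma$, where each $a\in\fA$ belongs to $\fA_\gamma$ for all but countably many $\gamma$. Say that $T\in\BB(\X_\A)$ \emph{induces} $a$ if there is a countable set $\Gamma_0$ such that
\[ q_\gamma TJ_\gamma=\pi_\gamma(a)\quad\text{and}\quad q_\eta TJ_\gamma=0\qquad(\gamma,\eta\in\Gamma\setminus\Gamma_0,\ \eta\neq\gamma). \]
Suppose that
\begin{enumerate}
\item every operator on $\X_\A$ induces an element of $\fA$;
\item every element of a dense subset of some ball centred at $0$ in $\fA$ is induced by an operator of norm at most $9$.
\end{enumerate}
Then $\QQ(\A)$ is isomorphic to $\fA$.
\end{lemma}

We now describe the labellings to be used. Let $\fA$ be separable, and let $S$ be a countable dense subset of a closed ball of $\fA$ with centre $0$ and radius at most $1$. A representation $\pi$ is \emph{admissible} if it is faithful and $\|\pi(s)\|\le1$ for $s\in S$.

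Let $\Omega$ be the disjoint union of finite \emph{blocks} $G_d=\{d\}\times\{1,\ldots,n_d\}$, where $d$ ranges over a countable set $D$. For $H\subseteq D$, put $\Omega(H)=\bigcup_{d\in H}G_d$, and let $P_H$ be multiplication by $1_{\Omega(H)}$. The compression of $M\in\M(\Omega)$ to $G_d$ is denoted by $M^d$. Suppose that a block-diagonal matrix $R_s\in\M(\Omega)$ with $\|R_s\|\le9$ is given for each $s\in S$.

\begin{definition}
A \emph{pattern} consists of a number $n\in\N$, a finite set $F\subseteq S$ and rational $n\times n$ matrices $m_s$, $s\in F$, of norm at most $9$. An index $d$ \emph{displays} the pattern if $n_d=n$ and $R_s^d=m_s$ for $s\in F$. A set $H\subseteq D$ is \emph{rich} if every pattern is displayed by infinitely many $d\in H$.
\end{definition}

There are only countably many patterns, so a rich set can be split into two rich sets.

\begin{definition}
Let $\pi$ be admissible and $H\subseteq D$. A \emph{$\pi$-test on $H$} is a full labelling $\ell$ of $\Omega$, supported in $\Omega(H)$, such that
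\begin{equation}\label{test} R_sJ_\ell\equiv J_\ell\pi(s)\qquad(s\in S). \end{equation}
A matrix $M\in\M(\Omega)$ \emph{passes} $\ell$ over $H$ if $P_HMJ_\ell[c_0]\subseteq Z_\ell$. It \emph{acts as} $a\in\fA$ on $\ell$ over $H$ if $P_HMJ_\ell\equiv J_\ell\pi(a)$.
\end{definition}

Since $\ell$ is full and $\pi$ is faithful, $M$ acts as at most one element on a given test.

\begin{lemma}[Rigidity]\label{rigidity}
Let $H$ be rich and $M\in\M(\Omega)$.
\begin{enumerate}
\item For every admissible $\pi$ there is a $\pi$-test on $H$. If $M$ passes all $\pi$-tests on $H$ over $H$, then there is $a\in\fA$ such that $M$ acts as $a$ on each of them over $H$.
\item If $M$ passes all $\pi$-tests on $H$ over $H$ for every admissible $\pi$, then the element $a$ does not depend on $\pi$.
\end{enumerate}
\end{lemma}

\subsection{Realizing a separable algebra}
Two facts about Borel sets are needed. The first is a variant of the dichotomy for the square in \cite[Section~5]{KL}, which is derived there from a theorem of van Engelen, Kunen and Miller~\cite{EKM}.

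\begin{lemma}[Dichotomy]\label{dichotomy}
Let $Y$ be a Polish space and let $W\subseteq(2^\N)^3\times Y$ be Borel. For $w=(x,y,z,u)\in W$, put $F(w)=\{x,y,z\}$. Then either some countable subset of $2^\N$ meets every $F(w)$, or there are $\cc$ points $w\in W$ for which the sets $F(w)$ are pairwise disjoint.
\end{lemma}

For the second, let $D$ be the binary tree, and let $H_x\subseteq D$ be the branch determined by $x\in2^\N$. Given an admissible $\pi$, a \emph{witness against} $M$ is a quadruple $(x,y,z,\ell)$ in which $\ell$ is a $\pi$-test on $H_x\cup H_y$ that $M$ does not pass over $H_x\cup H_y\cup H_z$. The points $x,y,z$ need not be distinct.

\begin{lemma}\label{witness}
The witnesses against $M$ form a Borel subset of $(2^\N)^3\times(\N\cup\{*\})^\Omega$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity is part of Proposition~\ref{necessary}. Let $\pi$ be a faithful representation of the separable real algebra $\fA$, and let $S$ be a countable dense subset of the closed ball of radius $1/\|\pi\|$.

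(1) List the patterns so that each occurs infinitely often. Choose the blocks and the matrices $R_s$ so that every node on the $n$th level of the binary tree $D$ displays the $n$th pattern, taking all unspecified $R_s^d$ to be $0$. Then every branch is rich.

(2) Let $(M_\xi)_{\xi<\cc}$ list $\M(\Omega)$, with each matrix repeated $\cc$ times. We recursively choose pairwise disjoint sets $F_\xi=\{x_\xi,y_\xi,z_\xi\}\subseteq2^\N$ and $\pi$-tests $\ell_\xi$ on $H_{x_\xi}\cup H_{y_\xi}$. If the witnesses against $M_\xi$ satisfy the second alternative of Lemma~\ref{dichotomy}, let $(x_\xi,y_\xi,z_\xi,\ell_\xi)$ be a witness avoiding the fewer than $\cc$ points used so far. Otherwise let $x_\xi=y_\xi=z_\xi$ be any unused point, and let $\ell_\xi$ be any $\pi$-test on its branch.

(3) Let $\A$ be the family of fibres of these tests. We apply Lemma~\ref{reduction} with $\pi_\xi=\pi$. By \eqref{test}, each $R_s$ maps $\X_\A$ into itself and induces $s$, so the second hypothesis holds.

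(4) Let $T\in\BB(\X_\A)$ have reduced matrix $M$. Then $TJ_\xi=MJ_\xi$ for all but countably many $\xi$. Choose such a $\xi$ with $M_\xi=M$, and put $H=\bigcup_{x\in F_\xi}H_x$. The support of every other test $\ell_\eta$ meets $\Omega(H)$ in a finite set, so $P_H[\X_\A]\subseteq Z_{\ell_\xi}$. Hence $M$ passes $\ell_\xi$ over $H$, and no witness was chosen at stage $\xi$. By Lemmas~\ref{dichotomy} and~\ref{witness}, there is a countable $C\subseteq2^\N$ such that
\begin{equation}\label{passes}
M\text{ passes every $\pi$-test on }H_x\cup H_y\text{ over }H_x\cup H_y\cup H_z\quad(x,y,z\notin C).
\end{equation}

(5) Take $z=x$ in \eqref{passes}. By Lemma~\ref{rigidity}, $M$ acts as a single element $a(x,y)$ on all $\pi$-tests on $H_x\cup H_y$. These include the tests on $H_x$ and those on $H_y$, so $a(x,x)=a(x,y)=a(y,y)$. Thus $a(x,y)$ has a constant value $a$ for $x,y\notin C$.

Discard the countably many $\xi$ for which $F_\xi$ meets $C$ or $TJ_\xi\neq MJ_\xi$. For each remaining $\xi$ we have $q_\xi TJ_\xi=\pi(a)$. If $\eta\ne\xi$ also remains and $z\in\{x_\eta,y_\eta\}$, then the elements of $Z_{\ell_\xi}$ tend to $0$ on $\Omega(H_z)$. By \eqref{passes}, so do the elements of $MJ_\xi[c_0]$. Therefore $q_\eta TJ_\xi=0$, and $T$ induces $a$.
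\end{proof}

\subsection{Realizing an algebra under \textsf{CH}}

\begin{proof}[Proof of Theorem~\ref{main2}]
In view of Propositions~\ref{necessary} and~\ref{counter}, we need only assume \textsf{CH} and realize a real algebra $\fA$ satisfying (R1) and (R2).

(1) Write $\fA$ as an increasing union of closed, separable, unital subalgebras $\fA_\alpha$, $\alpha<\omega_1$. After passing to a cofinal subchain, we may suppose that they have faithful representations of norm at most one fixed integer $\Lambda$. Choose an increasing family of countable sets $S_\alpha$, with $S_\alpha$ dense in the closed ball of $\fA_\alpha$ of radius $1/\Lambda$. Fix blocks $G_d$, $d\in D$, in which every size occurs infinitely often. Let $(M_\alpha)_{\alpha<\omega_1}$ list $\M(\Omega)$, with each matrix repeated uncountably often.

At stage $\alpha$ the notions of admissibility, richness and test refer to $\fA_\alpha$ and $S_\alpha$. We shall define $R_s$ for the new elements $s\in S_\alpha$, disjoint rich sets $D_\alpha,H_\alpha\subseteq D$ with $D_\alpha\cup H_\alpha\subseteq^*D_\beta$ for all $\beta<\alpha$, an admissible representation $\pi_\alpha$ of $\fA_\alpha$, and a $\pi_\alpha$-test $\ell_\alpha$ on $H_\alpha$.

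(2) Put $S'=\bigcup_{\beta<\alpha}S_\beta$. List the patterns over $S_\alpha$ so that each occurs infinitely often. Choose distinct indices $d_n$ such that $d_n$ displays the part of the $n$th pattern indexed by $S'$, and such that $D^*=\{d_n:n\in\N\}\subseteq^*D_\beta$ for every $\beta<\alpha$. This is possible because, given a pattern over $S'$ and finitely many $\beta<\alpha$, some $D_{\beta'}$ with $\beta'<\alpha$ displays the pattern infinitely often and is almost contained in each of those $D_\beta$. For $s\in S_\alpha\setminus S'$, let $R_s^{d_n}$ be the matrix prescribed by the $n$th pattern, if there is one, and let all other blocks of $R_s$ be $0$. Now $D^*$ is rich. Split it into rich sets $D'$ and $D''$.

\emph{Case 1.} For some admissible $\pi$, there is a $\pi$-test on $D'$ which $M_\alpha$ does not pass over $D'$. Take these as $\pi_\alpha$ and $\ell_\alpha$, and put $H_\alpha=D'$, $D_\alpha=D''$.

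\emph{Case 2.} Otherwise put $H_\alpha=D''$, $D_\alpha=D'$, and choose any admissible $\pi_\alpha$ and any $\pi_\alpha$-test $\ell_\alpha$ on $H_\alpha$.

(3) The sets $H_\alpha$ are pairwise almost disjoint. Let $\A$ be the family of fibres of the tests $\ell_\alpha$. If $s$ first appears in $S_\alpha$, then $R_sJ_\beta\equiv0$ for $\beta<\alpha$, and $R_sJ_\gamma\equiv J_\gamma\pi_\gamma(s)$ for $\gamma\ge\alpha$. Hence $R_s$ acts on $\X_\A$ and induces $s$.

(4) Let $T\in\BB(\X_\A)$ have reduced matrix $M$, and choose $\alpha$ with $M_\alpha=M$ and $TJ_\alpha=MJ_\alpha$. As $P_{H_\alpha}[\X_\A]\subseteq Z_{\ell_\alpha}$, Case~2 occurred at stage $\alpha$. Let $a\in\fA_\alpha$ be the element given by Lemma~\ref{rigidity}(2) for $M$ and $D_\alpha$.

For $\gamma>\alpha$, the restriction of $\pi_\gamma$ to $\fA_\alpha$ is admissible. Removing finitely many points from the support of $\ell_\gamma$ gives a test $\ell'_\gamma$ on $D_\alpha$ for this restriction, so
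\[ P_{D_\alpha}MJ_{\ell'_\gamma}\equiv J_\gamma\pi_\gamma(a). \]
For all but countably many $\gamma$, the operator $TJ_\gamma-MJ_{\ell'_\gamma}$ takes its values in $T[c_0(\Omega)]$. For all but countably many $\eta$, the map $q_\eta$ vanishes on this separable space and $H_\eta\subseteq^*D_\alpha$. For such $\gamma$ and $\eta$ we get $q_\eta TJ_\gamma=q_\eta J_\gamma\pi_\gamma(a)$. Thus $T$ induces $a$, and Lemma~\ref{reduction} applies.
\end{proof}

\section{Operators on $\X_\A$ modulo those with separable range}\label{operators}

\begin{proof}[Proof of Lemma~\ref{reduction}]
We first observe that $T$ induces $a$ if and only if
\begin{equation}\label{rows} q_\eta T=\pi_\eta(a)q_\eta\quad\text{for all but countably many }\eta. \end{equation}
Clearly \eqref{rows} is sufficient. Conversely, let $\Gamma_0$ be as in the definition, and let $Y$ be the closed span of $c_0(\Omega)$ and the spaces $J_\gamma[c_0]$, $\gamma\in\Gamma_0$. Since $Y$ is separable, both sides of \eqref{rows} vanish on $Y$ for all but countably many $\eta$. For $\eta\notin\Gamma_0$ they also agree on $J_\gamma[c_0]$ whenever $\gamma\notin\Gamma_0$. This proves \eqref{rows}.

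As $q_\eta$ is onto and $\pi_\eta$ is faithful, \eqref{rows} determines $a$. It follows that $T\mapsto a$ is a unital homomorphism $\BB(\X_\A)\to\fA$, and its kernel is $\XX(\X_\A)$ by Lemma~\ref{basic}(2). Every $a$ in the ball from the second hypothesis has the form $\sum_{n\ge0}2^{-n}s_n$, where $s_n$ is induced by an operator $T_n$ of norm at most $9$. By \eqref{rows}, $a$ is induced by $\sum_n2^{-n}T_n$, which has norm at most $18$. So the homomorphism $\QQ(\A)\to\fA$ is bijective and has a bounded inverse. The open mapping theorem completes the proof.
\end{proof}

We shall use a closing-off argument. Let $Y$ be $\X_\A$ or $c_0(\Gamma)$, with $\A$ or $\Gamma$ infinite, and let $\mathfrak R\subseteq\BB(Y)$ be separable. By repeatedly enlarging a countable index set, we can enclose any separable subset of $Y$ in an $\mathfrak R$-invariant subspace $\X_{\A_0}$ or $c_0(\Gamma_0)$ with countably infinite index set. This subspace is isomorphic to $c_0$. If we include vectors which almost norm the members of a countable dense subset of $\mathfrak R$, then restriction to the subspace preserves norms on $\mathfrak R$. Consequently:
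\begin{equation}\label{closing}
\begin{gathered}
\text{a separable unital Banach algebra with a bounded, injective, unital}\\
\text{homomorphism into $\BB(Y)$ has a faithful representation on $c_0$.}
\end{gathered}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{necessary}]
An operator on $\X_\A$ is determined by countably many functionals, and $|\X_\A^*|=\cc$. This gives (R1). For complex scalars, the map sending $T$ to the operator $f\mapsto\overline{T\bar f}$ is a conjugation of $\BB(\X_\A)$ which preserves $\XX(\X_\A)$. This gives (R3).

Let $\fA$ be a closed, separable, unital subalgebra of $\QQ(\A)$. Taking bounded lifts of a countable dense subset of its unit ball, we find a closed, separable, unital subalgebra $\mathfrak R$ of $\BB(\X_\A)$ which the quotient map sends onto $\fA$. The ranges of the operators in $\mathfrak R\cap\XX(\X_\A)$ span a separable space, which we enclose in an $\mathfrak R$-invariant subspace $\X_{\A_0}$ with $\A_0$ countable. The kernel of the action of $\mathfrak R$ on $\X_\A/\X_{\A_0}=c_0(\A\setminus\A_0)$ is then exactly $\mathfrak R\cap\XX(\X_\A)$. Hence $\fA$ acts boundedly and injectively on this space, and \eqref{closing} gives (R2).
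\end{proof}

\begin{proof}[Proof of Proposition~\ref{counter}]
Let $\E$ be an almost disjoint family on $\N$ of cardinality $\kappa$. Let $\fA$ be the closed unital subalgebra of $\BB(\X_\E)$ generated by the rank-one operators
\[ u_Ef=f(1)1_E\quad(E\in\E),\qquad v_nf=f(n)1_{\{1\}}\quad(n\in\N). \]
It has density $\kappa$, it satisfies (R2) by \eqref{closing}, and it satisfies (R3) because the generators are real. Note that $v_nu_E=1_E(n)v_1$.

Suppose that $\fA$ is isomorphic to $\QQ(\A)$. Lift the generators to operators $U_E,V_n$ on $\X_\A$ with $\sup_n\|V_n\|<\infty$. Since $v_1\ne0$, the set $\CC=\{A\in\A:\delta_AV_1\ne0\}$ is uncountable. Let $\CC'$ be the cocountable subset of $\CC$ consisting of those $A$ for which every $\delta_AV_n$ vanishes on $c_0(\Omega)$. Call a pair $(E,A)\in\E\times\CC'$ \emph{good} if
\[ \delta_AV_nU_E=1_E(n)\,\delta_AV_1\qquad(n\in\N). \]
For a fixed $E$, the pair is good for all but countably many $A$, because each operator $V_nU_E-1_E(n)V_1$ has separable range.

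For a fixed $A\in\CC'$, the pair is good for only countably many $E$. Indeed, the functionals $\delta_AV_n$ lie in $\ell_1(\A_1)$ for some countable $\A_1\subseteq\A$. So the operator $L\colon\X_\A\to\ell_\infty$ given by $Lf=(\delta_A(V_nf))_n$ factors through $c_0(\A_1)$ and has separable range. If $\delta_A(V_1f)=1$, then $LU_Ef=1_E$ for every good pair $(E,A)$, and the functions $1_E$ are at mutual distance $1$.

Fix $\aleph_1$ members of $\CC'$. Each $E$ forms a good pair with one of them, so $\kappa=\aleph_1$. Next, each $A\in\CC'$ forms a bad pair with some $E$, so $|\CC|=\aleph_1$.

Now assume $\mathsf{MA}(\aleph_1)$, and let $\DD$ be a family of $\aleph_1$ branches of the binary tree. Two known consequences of this axiom will be used. First, any two almost disjoint families of cardinality $\aleph_1$ induce isomorphic Banach spaces \cite[Theorem~1.1(a)]{CCMPS}. So there is an isomorphism $W\colon\X_\CC\to\X_\DD$. Second, $\DD$ is a $Q$-set~\cite{MS}, and therefore for every $\DD'\subseteq\DD$ there is a set of nodes which almost contains each member of $\DD'$ and is almost disjoint from each member of $\DD\setminus\DD'$; see~\cite{HH}. Multiplication by its characteristic function is an operator $P_{\DD'}$ on $\X_\DD$. Since $V_1$ maps into $\X_\CC$, we can define
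\[ T_{\DD'}=W^{-1}P_{\DD'}WV_1\in\BB(\X_\A). \]

As $WV_1$ has nonseparable range, there are $\varepsilon>0$ and an uncountable $\DD_1\subseteq\DD$ such that $\|\delta_BWV_1\|\ge\varepsilon$ for $B\in\DD_1$. Regard $\delta_BW\in\ell_1(\Omega)\oplus_1\ell_1(\CC)$ as a functional $\phi_B$ on $\X_\A$; its norm is at most $\|W\|$. For a countable $\A_0\subseteq\A$, all but countably many $\phi_B$ vanish on $\X_{\A_0\cap\CC}$, and hence on $\X_{\A_0}$. Suppose that $\DD',\DD''\subseteq\DD_1$ have uncountable symmetric difference, and let $U\in\XX(\X_\A)$. We can choose $B$ in the symmetric difference with $\phi_BU=0$. Then
\[ \phi_B(T_{\DD'}-T_{\DD''}-U)=\pm\delta_BWV_1, \]
so $\|T_{\DD'}-T_{\DD''}-U\|\ge\varepsilon/\|W\|$. There are $2^{\aleph_1}$ subsets of $\DD_1$ with pairwise uncountable symmetric differences. Hence $\QQ(\A)$ has density at least $2^{\aleph_1}$, which contradicts $\kappa=\aleph_1$.
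\end{proof}

\section{Finite matrices and rigidity}\label{matrices}
\noindent
Fix $\fA$, $S$ and an admissible representation $\pi$. Enumerate $S$, and let $F_k$ consist of its first $k$ elements. Given matrices $m_s$ on a finite set $G$, defined at least for $s\in F_k$, we say that a labelling $\lambda$ of $G$ has \emph{order} $k$ if
\[ \|m_sJ_\lambda e_j-J_\lambda\pi(s)e_j\|\le1/k\qquad(s\in F_k,\ j\le k). \]
On a block $G_d$ this refers to the matrices $R_s^d$.

\begin{lemma}\label{finite}
Let $b\in\BB(c_0)\setminus\pi[\fA]$, let $\rho\ge0$, and let $k_1\le k_2\le\cdots$ be positive integers. Then there are $\tau\in\N$, a finite set $G$ and rational matrices $m_s\in\M(G)$, $s\in F_{k_\tau}$, of norm at most $9$, with the following property. For every $M\in\M(G)$ with $\|M\|\le\rho$, there are $j\le t\le\tau$ and a labelling $\lambda$ of $G$ of order $k_t$ such that
\[ \|MJ_\lambda e_j-J_\lambda be_j\|>1/t. \]
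\end{lemma}

\begin{proof}
For $r\in\N$, put
\[ E_r=\{0,1\}\cup\{2^{-n}s_1\cdots s_n:n\in\N,\ s_1,\ldots,s_n\in F_{k_r}\}. \]
These sets increase with $r$, and $\frac12sE_r\subseteq E_r$ for $s\in F_{k_r}$. We have $\|a\|\le1$ and $\|\pi(a)\|\le1$ on $E_r$. Only finitely many elements of $E_r$ lie outside any given neighbourhood of $0$, so $E_r$ and its closed absolutely convex hull $K_r$ are compact.

\emph{Step 1: a separating functional.}
For $\tau\in\N$, let $Q_\tau=\{(t,i,j):i,j\le t\le\tau\}$. Let $C_\tau\subseteq\mathbb R^{Q_\tau}$ consist of the vectors with coordinates
\[ \pi(a_1+\cdots+a_t)_{ij}+\varepsilon_{tij}, \]
where $a_r\in\theta_rK_r$, $\theta_r\ge0$, $\sum_{r\le\tau}\theta_r\le\rho$ and $|\varepsilon_{tij}|\le2/t$. This set is compact and convex.

Suppose that $(b_{ij})_{(t,i,j)\in Q_\tau}\in C_\tau$ for every $\tau$. A diagonal argument in the compact sets $\rho K_r$ gives $a_r\in\fA$ with $\sum_r\|a_r\|\le\rho$ and
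\[ |b_{ij}-\pi(a_1+\cdots+a_t)_{ij}|\le2/t\qquad(i,j\le t). \]
Then $b=\pi(\sum_ra_r)$, contrary to the hypothesis. Hence, for some $\tau$, separation gives real numbers $c_{tij}$, indexed by $Q=Q_\tau$, such that
\[ \sum_Qc_{tij}b_{ij}>\rho\max_{r\le\tau}\,\max_{a\in E_r}\Bigl|\sum_{t\ge r}\sum_{i,j\le t}c_{tij}\pi(a)_{ij}\Bigr|+\sum_Q\frac{2|c_{tij}|}t. \]
The inequality is strict, so after rescaling we may assume that
\begin{gather}
\Bigl|\sum_{t\ge r}\sum_{i,j\le t}c_{tij}\pi(a)_{ij}\Bigr|\le1\qquad(r\le\tau,\ a\in E_r),\label{small}\\
\sum_Qc_{tij}b_{ij}>\rho+\sum_Q\frac{2|c_{tij}|}t.\label{large}
\end{gather}

\emph{Step 2: the set $G$.}
Put $L=2\sum_Q|c_{tij}|>0$ and $\delta=1/(16k_\tau)$. The set $E'=\{a\in E_\tau:\|\pi(a)\|>1/L\}$ is finite. For $N\in\N$, let
\[ I=Q\times\{1,\ldots,N\}\times\{1,-1\}. \]
For $p=((t,i,j),n,\sigma)\in I$, write $t_p=t$, $i_p=i$, $j_p=j$ and $w_p=\sigma c_{tij}/N$. Let $\bar p$ be obtained from $p$ by changing the sign $\sigma$. Then $\sum_p|w_p|=L$ and $\sum_pw_p^2=2N^{-1}\sum_Qc_{tij}^2$. Fix $N$ so large that
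\[ 16\,\tau\,|E'|\sum_pw_p^2\le\delta. \]
By compactness, fix $n_0\ge\max\{\tau,k_\tau\}$ such that $|\pi(a)_{ij}|\le1/(4L)$ whenever $a\in E_\tau$, $j\le\tau$ and $i>n_0$.

For a family $u=(u_p)_{p\in I}$ in $\ell_1$, define linear functionals and a seminorm by
\[ \Phi_{r,a}(u)=\sum_{t_p\ge r}w_p\langle u_p,\pi(a)e_{j_p}\rangle,\qquad |u|=\max_{r\le\tau}\,\max_{a\in E_r}|\Phi_{r,a}(u)|. \]
To a map $g\colon I\to\{1,\ldots,n_0\}\cup\{*\}$ we associate the family $u^g$ with $u^g_p=e^*_{g(p)}$, where $e_*^*=0$. Let $G$ be the set of those $g$ for which $|u^g|\le1$. Each $p\in I$ defines a labelling $\lambda_p$ of $G$ by $\lambda_p(g)=g(p)$, and
\[ (J_{\lambda_p}v)(g)=\langle u_p^g,v\rangle\qquad(v\in c_0). \]
Define $g_0(p)=i_p$ if the sign of $p$ is $1$, and $g_0(p)=*$ otherwise. By \eqref{small}, $g_0\in G$.

\emph{Step 3: rounding.}
We claim that if $|u|\le2$ and $\|u_p\|\le1$ for all $p$, then there is a signed measure $\mu$ on $G$ with $\|\mu\|\le8$ and
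\begin{equation}\label{marginal}
\bigl|\mu(\{h\in G:h(p)=j\})-u_p(j)\bigr|\le8\delta\qquad(p\in I,\ j\le n_0).
\end{equation}
The argument is a form of Maurey's empirical method~\cite{Pi}. Using positive and negative parts in $\ell_1$, put
\[ y_p=\tfrac14(u_p^++u_{\bar p}^-),\qquad y'_p=\tfrac14(u_p^-+u_{\bar p}^-). \]
These are nonnegative vectors of norm at most $1/2$, and $u=4(y-y')$. As $y'_p=y'_{\bar p}$ and $w_{\bar p}=-w_p$, we have $|y'|=0$. Therefore $|y|\le1/2$.

Choose a random map $h\colon I\to\{1,\ldots,n_0\}\cup\{*\}$ with independent values, such that $h(p)=i$ with probability $y_p(i)$ for $i\le n_0$. Denote its distribution by $\nu$. Let $r\le\tau$ and $a\in E_r$. By the choice of $n_0$, the mean of $\Phi_{r,a}(u^h)$ is within $1/4$ of $\Phi_{r,a}(y)$, so it has modulus at most $3/4$. The variance is at most $\sum_pw_p^2$. Chebyshev's inequality gives
\[ \nu\bigl(|\Phi_{r,a}(u^h)|>1\bigr)\le16\sum_pw_p^2, \]
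and this event is empty unless $a\in E'$. Thus $\nu(G)\ge1-\delta$. The same holds for the distribution $\nu'$ obtained from $y'$. The restriction $\mu$ of $4(\nu-\nu')$ to $G$ satisfies \eqref{marginal}.

\emph{Step 4: the matrices.}
Let $s\in F_{k_\tau}$, let $r$ be least with $s\in F_{k_r}$, and let $g\in G$. Put $u_p=\pi(s)^*u_p^g$ if $t_p\ge r$, and $u_p=0$ otherwise. Then $\|u_p\|\le1$. For $r'\le\tau$ and $a\in E_{r'}$, set $r''=\max\{r,r'\}$. We have $sa/2\in E_{r''}$ and
\[ \Phi_{r',a}(u)=2\Phi_{r'',sa/2}(u^g), \]
so $|u|\le2$. Take the measure $\mu$ from Step~3, replace it by a rational one at distance at most $1/(2k_\tau)$, and let the result be row $g$ of $m_s$. Then $\|m_s\|\le9$. If $s\in F_{k_{t_p}}$ and $j\le n_0$, then $u_p(j)=(J_{\lambda_p}\pi(s)e_j)(g)$. By \eqref{marginal}, this differs from $(m_sJ_{\lambda_p}e_j)(g)$ by at most $8\delta+1/(2k_\tau)=1/k_\tau$. Hence $\lambda_p$ has order $k_{t_p}$.

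\emph{Step 5: conclusion.}
The function $f=\sum_pw_pJ_{\lambda_p}e_{j_p}$ satisfies $f(g)=\Phi_{1,1}(u^g)$ for $g\in G$, so $\|f\|\le1$. Suppose that $\|MJ_{\lambda_p}e_{j_p}-J_{\lambda_p}be_{j_p}\|\le1/t_p$ for every $p$. Evaluating at $g_0$ and using \eqref{large}, we obtain
\[ \|M\|\ge(Mf)(g_0)\ge\sum_Qc_{tij}b_{ij}-\sum_Q\frac{2|c_{tij}|}t>\rho.\qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{rigidity}]
By compressing $M$ to $\Omega(H)$, we may assume that $H=D$. Suppose that $d_1,d_2,\ldots$ are distinct, and that $\lambda_k$ is a labelling of $G_{d_k}$ whose order tends to infinity with $k$. Then the union of the $\lambda_k$, extended by $*$, satisfies \eqref{test}.

The identity labelling of $\{1,\ldots,k\}$ has order $k$ with respect to sufficiently good rational approximations to the upper left $k\times k$ corners of the matrices $\pi(s)$, $s\in F_k$. It follows that every rich set carries a $\pi$-test. Split $D$ into rich sets $D^0$ and $D^1$, and fix $\pi$-tests $\ell^0$ and $\ell^1$ on them.

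(1) Suppose that $M$ passes all $\pi$-tests. For each test $\ell$ there is a unique $b_\ell\in\BB(c_0)$ with $MJ_\ell\equiv J_\ell b_\ell$.

\emph{The operator $b_\ell$ does not depend on $\ell$.}
If $\ell$ and $\ell'$ are tests on disjoint sets of blocks, then their union $\ell''$ is a test with $J_{\ell''}=J_\ell+J_{\ell'}$. Thus
\[ J_\ell b_\ell+J_{\ell'}b_{\ell'}\equiv(J_\ell+J_{\ell'})b_{\ell''}, \]
and restriction to the two supports gives $b_\ell=b_{\ell''}=b_{\ell'}$. For arbitrary tests $\ell$ and $\ell'$, partition $D$ into sets $B_1$ and $B_2$ so that every fibre $\ell^{-1}(j)$ or $(\ell')^{-1}(j)$, $j\in\N$, meets both $\Omega(B_1)$ and $\Omega(B_2)$ in infinite sets. Since the $R_s$ are block-diagonal, the restrictions of $\ell$ and $\ell'$ to $B_1$ and to $B_2$ are tests. The disjoint case gives $b_\ell=b_{\ell|B_1}=b_{\ell'|B_2}=b_{\ell'}$. Call the common value $b$.

\emph{The columns of $M$ belong to $c_0(\Omega)$.}
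Changing a test $\ell$ at a point $\omega$ gives a test with the same space $Z_\ell$. Giving $\omega$ first the label $1$ and then the label $*$, we see that $M1_{\{\omega\}}\in Z_\ell$. Hence $M1_{\{\omega\}}\in Z_{\ell^0}\cap Z_{\ell^1}=c_0(\Omega)$.

\emph{For each $t\in\N$, there are $k_t\in\N$ and a finite set $D_t\subseteq D$ such that}
\begin{equation}\label{rate}
\|M^dJ_\lambda e_j-J_\lambda be_j\|\le1/t
\end{equation}
\emph{whenever $d\notin D_t$, $j\le t$ and $\lambda$ is a labelling of $G_d$ of order $k_t$.}
Otherwise there are a fixed $j$, distinct indices $d_k$, labellings $\lambda_k$ of $G_{d_k}$ of order $k$, and points $\omega_k\in G_{d_k}$ with
\[ |(M^{d_k}J_{\lambda_k}e_j-J_{\lambda_k}be_j)(\omega_k)|>1/t. \]
The rows of $M$ are summable and its columns tend to $0$. After passing to a subsequence, we may therefore assume that
\[ \sum_{l\ne k}\sum_{\omega\in G_{d_l}}|M(\omega_k,\omega)|\to0\quad\text{as }k\to\infty, \]
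and also that all $d_k$ lie in the same half of $D$, say $D^1$. Let $\lambda$ be the union of the $\lambda_k$. Both $\ell^0$ and its union with $\lambda$ are tests, so $MJ_\lambda\equiv J_\lambda b$. Applying this to $e_j$ and evaluating at $\omega_k$ gives a contradiction.

We may take the numbers $k_t$ to be increasing. If $b\notin\pi[\fA]$, apply Lemma~\ref{finite} with $\rho=\|M\|$. After enumerating $G$, we obtain a pattern, and some $d\notin D_1\cup\cdots\cup D_\tau$ displays it. The matrix $M^d$ has norm at most $\rho$ and satisfies \eqref{rate} for every $t\le\tau$, which contradicts that lemma. So $b=\pi(a)$ for some $a\in\fA$.

(2) If $\pi$ and $\pi'$ are admissible, then so is $\pi\oplus\pi'$, acting on the odd and even coordinates of $c_0$. Take a $\pi$-test $\ell$ on $D^0$ and a $\pi'$-test $\ell'$ on $D^1$. Replacing their labels $j$ by $2j-1$ and $2j$, respectively, and taking the union, we get a $(\pi\oplus\pi')$-test. By (1), $M$ acts on it as some element of $\fA$, and then $M$ acts as this same element on both $\ell$ and $\ell'$.
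\end{proof}

\section{Borel sets of witnesses}\label{borel}
\noindent
Lemma~\ref{dichotomy} can be deduced from the open colouring theorem for analytic sets; see~\cite{Fe}. We give the short direct argument.

\begin{proof}[Proof of Lemma~\ref{dichotomy}]
Refine the topology of $W$ to a Polish one; the coordinate maps remain continuous. Call $V\subseteq W$ \emph{small} if some countable set meets $F(w)$ for every $w\in V$. Countable unions of small sets are small, so the union of all small open sets is small. Let $W'$ be its complement. If $W'$ is empty, the first alternative holds.

Otherwise no nonempty relatively open subset $V$ of $W'$ is small. Given $w_0\in V$, there is therefore $w_1\in V$ with $F(w_0)\cap F(w_1)=\emptyset$. By continuity, this disjointness persists on neighbourhoods of $w_0$ and $w_1$. Iterating, we build a Cantor scheme of nonempty relatively open subsets of $W'$, with diameters tending to $0$ and with the closure of each set contained in its predecessor. The points determined by its branches give the second alternative.
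\end{proof}

\begin{proof}[Proof of Lemma~\ref{witness}]
It is enough to check \eqref{test}, and the condition of passing, on the vectors $e_j$. With $H=H_x\cup H_y\cup H_z$, each coordinate of $R_sJ_\ell e_j$, $J_\ell\pi(s)e_j$ and $P_HMJ_\ell e_j$ is a continuous function of $(x,y,z,\ell)$. Membership of $c_0(\Omega)$, fullness and the condition on the support are Borel. Finally, for a full labelling $\ell$, a bounded function $f$ lies in $Z_\ell$ if and only if, for every $n$, there is a finitely supported rational vector $v$ such that $|f-J_\ell v|\le1/n$ outside a finite set. All these quantifiers range over countable sets.
\end{proof}

\section{Consequences, context and open questions}\label{final}

\subsection{Some particular algebras}
Theorem~\ref{main} applies to every finite-dimensional unital real algebra. It also applies to every separable, unital, commutative, semisimple complex Banach algebra with a conjugation: a sequence of characters separates its points and defines a faithful diagonal representation. Examples are the disc algebra, $C^1[0,1]$ and the Wiener algebra. In the same way, $C(L)$ is realizable over either field when $L$ is compact and metrizable. By Theorem~\ref{main2}, under \textsf{CH} this extends to all compact spaces $L$ of weight at most $\cc$.

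Recall that a $C^*$-algebra is \emph{subhomogeneous} if its irreducible $*$-representations have uniformly bounded finite dimension.

\begin{corollary}
A separable, unital, complex $C^*$-algebra $\fA$ is realizable if and only if it is subhomogeneous and has a conjugation.
\end{corollary}

\begin{proof}
If $\fA$ is subhomogeneous, take a sequence of irreducible $*$-representations, with repetitions if necessary, which separates its points. The $c_0$-sum of the underlying Hilbert spaces is isomorphic to $c_0$, so $\fA$ has a faithful representation on $c_0$.

Conversely, let $\pi$ be a faithful representation on $c_0$, and suppose that $\fA$ has an irreducible $*$-representation of dimension at least $n$. By Kadison's transitivity theorem, the $n\times n$ matrix algebra $M_n$ is a quotient of a $C^*$-subalgebra of $\fA$. The cone $C_0(0,1]\otimes M_n$ is projective~\cite{Lo}, so evaluation at $1$ lifts to a $*$-homomorphism $\theta$ from the cone into $\fA$. Choose $g,h\in C_0(0,1]$ with values in $[0,1]$ such that $g(1)=1$ and $hg=g$. Let $e_{ij}$ be the matrix units. Take a unit vector $y$ in the range of the nonzero operator $\pi\theta(g\otimes e_{11})$, and a norm-one functional $y^*$ with $y^*(y)=1$. The formulas
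\[ U\xi=\pi\theta\Bigl(h\otimes\sum_i\xi_ie_{i1}\Bigr)y,\qquad Vz=\bigl(y^*(\pi\theta(h\otimes e_{1j})z)\bigr)_{j\le n} \]
define operators $U\colon\ell_2^n\to c_0$ and $V\colon c_0\to\ell_2^n$ of norm at most $\|\pi\|$, with $VU=\Id$. The projection constant of $\ell_2^n$ tends to infinity, so $n$ is bounded.
\end{proof}

\begin{corollary}
The algebra $\BB(c_0)$ is realizable. If $Y$ is a separable Banach space and $\BB(Y)$ is realizable, then $Y$ embeds in $c_0$. In particular, $\BB(C[0,1])$ and $\BB(\ell_p)$, $1\le p<\infty$, are not realizable.
\end{corollary}

\begin{proof}
Let $\QQ(\A)$ be one-dimensional. The $c_0$-sum $Z$ of countably many copies of $\X_\A$ is induced by the almost disjoint family $\{\{i\}\times A:i\in\N,\ A\in\A\}$. Each $b\in\BB(c_0)$ acts on $Z$ as the operator $b\otimes\Id$, of the same norm, and its range is nonseparable unless $b=0$. Any $T\in\BB(Z)$ has entries $\beta_{ij}\Id+S_{ij}$ with $\beta_{ij}\in\K$ and $S_{ij}\in\XX(\X_\A)$. Choose $A\in\A$ such that $\delta_AS_{ij}=0$ for all $i,j$. Then $b=(\Id\otimes\delta_A)T(\,\cdot\otimes1_A)$ is an operator on $c_0$ with matrix $(\beta_{ij})$, and $T-b\otimes\Id$ has separable range. This proves the first assertion.

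For the second, fix $y_0\in Y$ and $f_0\in Y^*$ with $f_0(y_0)=1$, and a norming sequence $(f_n)_{n\in\N}$ in the unit ball of $Y^*$. The rank-one operators $y\otimes f_0$, $y\in Y$, and $y_0\otimes f_n$, $n\in\N$, generate a separable closed unital subalgebra. By (R2) it has a faithful representation $\pi$. Take a nonzero vector $v$ fixed by $\pi(y_0\otimes f_0)$, and put $Uy=\pi(y\otimes f_0)v$. Since $\pi(y_0\otimes f_n)Uy=f_n(y)v$, the operator $U$ is an isomorphic embedding.
\end{proof}

\subsection{Discontinuous homomorphisms}
Read~\cite{Re} found the first Banach space whose algebra of operators admits a discontinuous homomorphism. In \cite[Subsection~6.2]{KL} such a space of the form $C(K)$ is obtained from \textsf{CH}, and the absence of an example in \textsf{ZFC} is noted. It is also shown there that all homomorphisms from $\BB(\X_\A)$ are continuous when $\QQ(\A)$ is finite-dimensional. In \cite[Subsection~6.4]{KL} it is asked whether they are continuous for every $\A$.

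\begin{corollary}
There is an almost disjoint family $\A$ for which $\BB(\X_\A)$, and hence $\BB(C(\alpha K_\A))$, admits a discontinuous homomorphism into the algebra of $2\times2$ matrices.
\end{corollary}

\begin{proof}
The operators $\left(\begin{smallmatrix}\beta&v\\0&\beta\end{smallmatrix}\right)$ on $c_0\oplus\K$, with $\beta\in\K$ and $v\in c_0$, form an algebra which is realizable by Theorem~\ref{main}. Replacing $v$ by $\phi(v)$, where $\phi$ is a discontinuous linear functional on $c_0$, defines a discontinuous homomorphism on this algebra. Its composition with the quotient map is discontinuous, because the quotient map is open.
\end{proof}

\subsection{Cubes and squares}
Banach spaces isomorphic to their cubes but not to their squares were constructed by Gowers~\cite{Go} and by Gowers and Maurey~\cite{GM}. Koszmider~\cite{K12} solved the Schroeder--Bernstein problem for $C(K)$-spaces, and left open whether a $C(K)$-space can have this stronger property. As in \cite{GM}, our obstruction comes from the Fredholm index.

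\begin{corollary}
There is an almost disjoint family $\A$ such that $C(\alpha K_\A)$ is isomorphic to its cube but not to its square.
\end{corollary}

\begin{proof}
Let $Y=\K\oplus c_0\oplus c_0\sim c_0$. Let $\mathfrak C$ be the closed unital subalgebra of $\BB(Y)$ consisting of the compact perturbations of the operators $0\oplus t\oplus t$, $t\in\BB(c_0)$. Take an isomorphism $\theta\colon\K\oplus c_0^3\to c_0$ with real matrix. Regrouping the summands of $Y^3$ gives an isomorphism
\[ u=1\oplus\theta\oplus\theta\colon Y^3=\K\oplus(\K\oplus c_0^3)\oplus(\K\oplus c_0^3)\to Y. \]
The three entries of $u$ and the three entries of $u^{-1}$ belong to $\mathfrak C$. By Theorem~\ref{main}, the closed unital algebra $\fA$ that they generate is isomorphic to some $\QQ(\A)$. Put $X=\X_\A$.

Suppose that $X^2\sim X$. Then there is an invertible $1\times2$ matrix over $\fA$. It defines an isomorphism $Y^2\to Y$ which is a compact perturbation of an operator
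\[ 0\oplus t\oplus t\colon\K^2\oplus c_0^2\oplus c_0^2\to\K\oplus c_0\oplus c_0. \]
This operator must be Fredholm of index $0$. But then $t$ is Fredholm and the index is $1+2\operatorname{ind}t$, a contradiction.

Lifting $u$ and $u^{-1}$, we get $T\colon X^3\to X$ and $T'\colon X\to X^3$ such that $\Id-T'T$ and $\Id-TT'$ have separable range. Write $\Id-T'T=VU$ with $U\colon X^3\to c_0$ and $V\colon c_0\to X^3$. The operator $(T,U)\colon X^3\to X\oplus c_0$ has a left inverse, and its cokernel is separable because $\Id-TT'$ has separable range. Thus $X\oplus c_0\sim X^3\oplus F$ for a separable space $F$. Since $X$ contains a complemented copy of $c_0$, we have $X\sim X\oplus c_0$. By Lemma~\ref{basic}(2), $F$ is then isomorphic to a complemented subspace of $c_0$, so it is finite-dimensional or isomorphic to $c_0$ by Pe\l czy\'nski's theorem. In either case $X\sim X^3\oplus F\sim X^3$.
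\end{proof}

\subsection{Other realization problems, and what remains open}
Theorem~\ref{main} is in the spirit of Corner's theorem~\cite{Co} on endomorphism rings of abelian groups. A commutative precursor of Theorem~\ref{main2} is the result of Baumgartner and Weese~\cite{BW} that, under \textsf{CH}, every Boolean algebra of cardinality at most $\cc$ is the partition algebra of a maximal almost disjoint family.

The parallel problem for Calkin algebras has been studied since the work of Argyros and Haydon~\cite{AH}. Motakis~\cite{Mo} realized $C(L)$ for every compact metric space $L$, and Liu and Shen~\cite{LS} realized the duals of all nonzero separable Banach spaces, with suitable multiplications. On the other hand, A.~and P.~Acuaviva~\cite{AA} exhibited a unital Banach algebra which is not a Calkin algebra. These results concern a different ideal and are not used here.

Theorem~\ref{main2} confirms the expectation, expressed in \cite{KL}, that the class of realizable algebras depends on the axioms of set theory: the algebra in Proposition~\ref{counter} with $\kappa=\cc$ is realizable if and only if \textsf{CH} holds. We do not have a description of the nonseparable realizable algebras when \textsf{CH} fails.

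\begin{question}
Is it provable in \textsf{ZFC} that every closed unital subalgebra of the real algebra $\BB(c_0)$ is realizable?
\end{question}

Our construction for separable algebras eliminates matrices by leaving some branches of the tree unused, so it does not produce maximal families.

\begin{question}
Which separable algebras are isomorphic to $\QQ(\A)$ for a maximal almost disjoint family $\A$?
\end{question}

For the scalar field in \textsf{ZFC}, this is the remaining question of Koszmider and Laustsen.

\end{document}
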